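\documentclass[10pt]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qb}[2]{[\![#1,#2]\!]}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Quantum Reduced Loop Gravity: Semiclassical limit of the time evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coherent states of Quantum Reduced Loop Gravity follow the effective Bianchi I trajectory when they are evolved with the graph-preserving Hamiltonian of the full $SU(2)$ theory on a cubic lattice. This property has so far been a conjecture. For bounded local observables, and on any finite time interval on which the classical volume does not vanish, the error is of order $1/\bar j$, where $\bar j$ is the mean spin. All higher corrections are given by linear differential equations with controlled remainders. For the Euclidean Hamiltonian, which we show to be essentially self-adjoint, the error bound does not depend on the number of nodes. The same is true for Thiemann's Lorentzian Hamiltonian with a spin cutoff. Without the cutoff, the result holds for every self-adjoint extension and for lattices as large as any fixed power of $\bar j$. As a consequence, the reduced and the full evolution of these states agree up to $O(1/\bar j)$, also across the bounce.
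\end{abstract}

\maketitle

\section{Introduction}

A quantum theory of gravity has the right semiclassical limit only if a state that starts close to a classical geometry remains close to one as it evolves. In canonical Loop Quantum Gravity (LQG) a weaker test is normally used. One evaluates the Hamiltonian on coherent states and lets the resulting function generate an effective dynamics for the labels of the states.

Alesci and Cianfrani \cite{AC} carried out this test in Quantum Reduced Loop Gravity (QRLG), their gauge-fixed model for diagonal metrics. At a three-valent node, and to leading order in the mean spin $\bar j$, they recovered from the Euclidean constraint the Bianchi I Hamiltonian of Loop Quantum Cosmology (LQC). Such calculations have since been extended to six-valent nodes \cite{AC2}, to the Lorentzian Hamiltonian of the full theory \cite{DL}, to its first quantum correction \cite{ZSH} and to off-diagonal matrix elements \cite{LL}. M\"akinen \cite{M1} showed that the reduced operators are the leading part of the full ones.

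All these results refer to one instant. The exponent of the evolution operator carries an extra factor $\bar j$, so terms that are negligible in the Hamiltonian need not be negligible after a finite time. That the evolved state follows the effective trajectory is Conjecture 1 of Dapor, Liegener and Paw\l owski \cite{DLP}, stated there for isotropic data. Kami\'nski and Liegener \cite{KL} proved its classical half, namely that the lattice equations preserve the cosmological sector. They outlined an approach to the quantum half and left it as a conjecture. It is supported by the stationary phase analysis of a path integral \cite{HL} and by recent numerical work on the reduced model with one node \cite{M2}. We know of no proof, even on a fixed lattice.

The conjecture is what one expects from Hepp's theorem on the propagation of coherent states \cite{Hepp}, but there are three obstacles. The volume is not a smooth function of the fluxes. The Lorentzian Hamiltonian is not known to be essentially self-adjoint. Finally, a universe has a huge number of nodes, and the usual norm estimates deteriorate with that number. Results for infinite spin systems \cite{FKL} assume bounded polynomial interactions.

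In this work we deal with all three. We prove that \emph{bounded local observables, evolved with the full $SU(2)$ Hamiltonian from a QRLG coherent state, follow the classical lattice trajectory up to $O(1/\bar j)$, with a constant that does not depend on the size of the lattice}. The lattice is arbitrary for the Euclidean Hamiltonian and for the Lorentzian one with a spin cutoff. For the Lorentzian one without cutoff, its size may be any fixed power of $\bar j$ and the self-adjoint extension is arbitrary. The data need not be homogeneous, and we obtain the corrections to every order.

The proof rests on a single operator $S$, a weighted sum of high powers of the distance of each link from the classical trajectory. We show that $S$ grows at a rate bounded by $S+\eta S^2$, with $\eta$ smaller than any given power of $1/\bar j$. This inequality closes exactly for $S/(1+\eta S)$. Several ingredients are borrowed. The expansion of the volume is that of Giesel and Thiemann \cite{GT3}, and the moment equations are those of Bojowald and Skirzewski \cite{BS}. Distance functionals with size-independent estimates appear in \cite{GMP}, resolvent regularizations in \cite{FL}, and moving weights in \cite{FLS}.

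Sections \ref{LQG} and \ref{QRLG} introduce the Hamiltonians, their self-adjointness and the effective Bianchi I dynamics. Section \ref{states} bounds the fluctuations of the initial states, and section \ref{ham} expands the Hamiltonian around a classical trajectory. The evolution is controlled in section \ref{evol}, which contains the precise statement of the result. Section \ref{concl} discusses what remains open.

\section{Loop Quantum Gravity}\label{LQG}

We work on a periodic cubic lattice with $N^3$ nodes, $N\ge3$. The link $l=(v,a)$ leaves the node $v$ in the direction $a=1,2,3$, and the Hilbert space is $L^2(SU(2)^{3N^3})$. We measure areas in a unit $a_0^2$ and write $\hbar=8\pi\gamma l_P^2/a_0^2\le1$, where $\gamma$ is the Immirzi parameter. A flux of order one then corresponds to a spin $\bar j\sim1/\hbar$. With $\tau_i=-i\sigma_i/2$, the holonomy and the fluxes at the two ends of a link are
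\be
h_l=x_l^0+2x^i_l\tau_i,\qquad
P^i_l\psi=-i\hbar\,\partial_s\psi(e^{s\tau_i}h_l)\big|_{s=0},\qquad
\bar P^i_l\psi=-i\hbar\,\partial_s\psi(h_le^{s\tau_i})\big|_{s=0}.
\ee
We denote the ten Hermitian operators $x_l,P_l,\bar P_l$ of each link by $Z_\alpha$. They span a Lie algebra,
\be\label{lie}
\qb{Z_\alpha}{Z_\beta}=f_{\alpha\beta}^{\sigma}Z_\sigma,\qquad \qb AB:=\frac{1}{i\hbar}[A,B],
\ee
whose structure constants also define the Poisson brackets of the classical variables $z_\alpha$. The Ashtekar--Lewandowski volume of a node is
\be
V_v=\sqrt{|Q_v|},\qquad Q_v=\epsilon_{ijk}E^i_1E^j_2E^k_3,\qquad E_a=\tfrac12\big(P_{(v,a)}+\bar P_{(v-\hat a,a)}\big).
\ee

Now let $a,b,c$ run over the six oriented directions at $v$, and let $\epsilon^{abc}$ be the determinant of the three unit vectors. Let $h_a$ be the holonomy leaving $v$ along $a$, and $h_{ab}$ that of the plaquette leaving along $a$ and returning along $b$. Writing $\re A=(A+A^\dagger)/2$, the graph-preserving version of Thiemann's construction \cite{QSD,GT4} is
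\begin{align}
H_E(v)&=-\tfrac12\re\sum_{abc}\epsilon^{abc}\tr(h_{ab}\,\mathsf e_c), & \mathsf e_c&=\qb{h_c}{V_v}\,h_c^{-1},\label{HE}\\
H_K(v)&=-\re\sum_{abc}\epsilon^{abc}\tr(\mathsf k_a\mathsf k_b\,\mathsf e_c), & \mathsf k_a&=\qb{h_a}{K}\,h_a^{-1},\qquad K=\sum_{v,v'}\qb{H_E(v)}{V_{v'}}.\label{HK}
\end{align}
With a dust clock, the constraint at unit lapse is a true Hamiltonian $H=\sum_vH_v$ \cite{GT4,HP}. We choose the unit of time so that $\psi_t=e^{-itH/\hbar}\psi_0$, and we consider three cases:
\begin{itemize}
\item[(E)] $H_v=-\gamma^{-2}H_E(v)$, the choice made in \cite{AC} up to normalization and ordering;
\item[(L)] $H_v=H_E(v)-(1+\gamma^{-2})H_K(v)$, the Lorentzian Hamiltonian;
\item[(Lc)] the term (L) multiplied on both sides by the projector onto $P_l^2\le P_{\max}^2$, for all the links on which it acts.
\end{itemize}
Each $H_v$ acts on links within a fixed distance of $v$, changes the spins by a bounded amount and preserves smooth functions.

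The classical Hamiltonian is given by the same formulas with Poisson brackets, and it is smooth where no $Q_v$ vanishes. We call a solution $z(t)$ of its equations of motion \emph{admissible} if
\be\label{adm}
|P_l(t)|\le b_0,\qquad |Q_v(t)|\ge 1/b_0,\qquad 0\le t\le T,
\ee
for all links and nodes. In case (Lc) we also require $P_{\max}>b_0$. The equations are local, so any initial data with bounded fluxes and with $|Q_v|$ bounded below give an admissible solution up to a time independent of $N$.

Below, $C$ is a constant that \emph{never depends on $\hbar$, on $N$ or on the position in the lattice}. It may depend on $\gamma,b_0,T,P_{\max}$, on the exponents in the formula, on the local operators involved and on the constants in \eqref{semi}.

\subsection{Self-adjointness}

For a set $X$ with a bounded number of links, define
\be
\Lambda_X=1+\sum_{\alpha\in X}Z_\alpha^2=1+\sum_{l\in X}\big(1+2\hbar^2j_l(j_l+1)\big).
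\ee
We decompose an operator on $X$ into blocks between subspaces of fixed spins, and call $\lambda$ the value of $\Lambda_X$ on the initial subspace. A polynomial of degree $n$ in the fluxes has blocks of norm at most $C\lambda^{n/2}$.

Let $x$ be a component of a holonomy. The blocks of $[x,Q_v]$ are bounded by $C\hbar\lambda$. Since $Q_v$ preserves the spins, those of $[x,e^{isQ_v}]$ are bounded by $\min(2,C|s|\hbar\lambda)$. We insert this in the representation
\be
\sqrt{|y|}=\frac1{\sqrt{2\pi}}\int_0^\infty(1-\cos sy)\,s^{-3/2}ds,
\ee
as in the theory of operator H\"older functions \cite{AP}. The blocks of $[x,V_v]$ are then bounded by $C(\hbar\lambda)^{1/2}$. The term (Lc) contains at most seven factors $1/\hbar$ and involves only bounded fluxes. Therefore
\be\label{linear}
\|H_v\|_{\rm block}\le C\hbar^{-7}\lambda^{1/2}\qquad\text{in cases (E) and (Lc)}.
\ee

At fixed $\hbar$ and $N$, this linear growth in the spins implies that $\|H^n\phi\|^{1/n}=O(n)$ for every $\phi$ with finitely many spins. Such vectors are thus analytic, and a symmetric operator with a dense set of analytic vectors is essentially self-adjoint \cite{Nelson}. Hence \emph{the Hamiltonians (E) and (Lc) are essentially self-adjoint}. The self-adjointness of a different, graph-changing operator was studied in \cite{ZLM}.

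In case (L), both complex conjugation and the reflection $v\to-v$ reverse the sign of $H$. Their product is a conjugation commuting with $H$, so self-adjoint extensions exist by von Neumann's theorem. It also commutes with the projector $\mathbb P$ onto gauge-invariant states, so some extensions commute with $\mathbb P$. We fix an arbitrary extension.

\section{Quantum Reduced Loop Gravity}\label{QRLG}

The Hilbert space of QRLG is spanned by products of Wigner matrix elements $D^{j_l}_{m_lm_l}(h_l)$, where $m_l=\pm j_l$ is the magnetic number along the axis of the link. The reduced holonomies shift $m_l$ and the reduced fluxes are diagonal \cite{AC,M1}. Identifying the normalized basis states with $\prod_le^{im_l\theta_l}$, the reduced model is obtained from \eqref{HE} and \eqref{HK} by the substitution
\be\label{red}
h_l\to e^{\theta_l\tau_a},\qquad P^i_l,\ \bar P^i_l\to\delta^i_a\,p_l,\qquad p_l=-i\hbar\,\partial_{\theta_l}.
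\ee
We take our initial states from the reduced Hilbert space, but we evolve them with the full Hamiltonian. We return to the reduced evolution in section \ref{cosmo}.

\subsection{The Bianchi I model on the lattice}

Bianchi I data are the classical configurations of the form \eqref{red} in which $\theta_l=\theta_a$ and $p_l=p_a>0$ depend only on the direction. They are fixed points of the lattice translations and of the rotations through $\pi$ about the three axes, each combined with the corresponding constant gauge rotation. An invariant function has a Hamiltonian vector field tangent to the fixed set, where it generates the flow of its own restriction \cite{KL}. This applies to $H$, to $K$ and to the sums defining $K$. The restricted symplectic form is $N^3\sum_ad\theta_a\wedge dp_a$, so the flow is generated by the value per node, with $\{\theta_a,p_b\}=\delta_{ab}$.

Put $V=\sqrt{p_1p_2p_3}$ and $\tau_{-a}=-\tau_a$. Then $\mathsf e_c=V\tau_c/(4p_c)$, and for three orthogonal directions
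\be
\tr(h_{ab}\tau_c)=-\tfrac12\epsilon^{abc}\sin\theta_a\sin\theta_b,\qquad \tr(\tau_a\tau_b\tau_c)=-\tfrac14\epsilon^{abc}.
\ee
Each axis occurs sixteen times as the direction $c$ in \eqref{HE} and \eqref{HK}. This gives $H_E$, then $K/N^3=\{H_E,V\}=\sum_ap_a\kappa_a$ and $\mathsf k_a=\kappa_a\tau_a$, and finally $H_K$:
\be\label{eff}
H_E=\sum_{\rm cyclic}\sqrt{\frac{p_ap_b}{p_c}}\sin\theta_a\sin\theta_b,\qquad
H_K=\sum_{\rm cyclic}\sqrt{\frac{p_ap_b}{p_c}}\,\kappa_a\kappa_b,\qquad
\kappa_a=\tfrac12\sin\theta_a(\cos\theta_b+\cos\theta_c).
\ee
These are the known effective Hamiltonians \cite{AC,DL,KL,GM}. A solution is admissible on every compact interval on which the $p_a$ are positive and finite.

For the standard bouncing solutions $T$ is arbitrary. In the isotropic case $H_v=\sqrt p\,F(\theta)$ with $F$ a trigonometric polynomial. A nonzero energy therefore bounds $p$ from below, while $|\dot p|\le C\sqrt p$. For the anisotropic solutions of (E) with $H=0$, the quantities $y_a=p_a\sin\theta_a$ are conserved. If none of them vanishes, then $p_a\ge|y_a|>0$, and $\dot p_a/p_a$ is bounded.

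\section{Semiclassical states in QRLG}\label{states}

We measure the distance of a link from an admissible trajectory by
\be
\delta_\alpha=Z_\alpha-z_\alpha(t),\qquad \Delta_l=\hbar+\sum_{\alpha\in l}\delta_\alpha^2,\qquad \cN_l=\Delta_l/\hbar\ge1 .
\ee
The operator $\cN_l$ is elliptic on $SU(2)$, and those of different links commute. We call a smooth normalized state $\psi_0$ \emph{semiclassical} if at $t=0$
\be\label{semi}
\langle\cN_l^k\rangle\le C_k\quad\text{for all }k,\qquad |\langle\delta_\alpha\rangle|\le C_0\hbar,
\ee
with constants independent of $\hbar$, $N$ and the link. Nothing else about the state enters the main result.

Let us check \eqref{semi} for the states of \cite{AC}, with labels $\theta_l$ and $1/b_0\le p_l\le b_0$. We set their width parameter equal to $\hbar$, which balances the spreads of holonomies and fluxes. On a link in the direction $a$, put $\zeta=x^0+ix^a$, $\nu=x^b+ix^c$ and $\zeta_0=e^{i\theta_l/2}$. Then $D^j_{jj}(h^{-1})=\zeta^{2j}$, and
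\be\label{coh}
\psi_0=\prod_l\psi_l,\qquad \psi_l\propto\sum_{j=0,\frac12,1,\dots}(2j+1)\,e^{-\frac\hbar2(j+\frac12-p_l/\hbar)^2}\,(\zeta/\zeta_0)^{2j}.
\ee
The terms with $m=-j$, which are also kept in \cite{AC}, are exponentially small together with their derivatives. Restoring them does not affect \eqref{semi}.

By inequality \eqref{hur} of the appendix, the first condition in \eqref{semi} follows if $\langle\delta_\alpha^{2r}\rangle\le C\hbar^r$ for each $\alpha$ separately. There are four kinds of variables.
\begin{enumerate}
\item $P^a$ and $\bar P^a$ act as $\hbar j$. Since $\|\zeta^{2j}\|^2=1/(2j+1)$, the spin has the distribution $(2j+1)e^{-\hbar(j+\frac12-p_l/\hbar)^2}$, up to normalization. Thus $\hbar j$ has mean $p_l+O(\hbar)$ and central moments of the required size.
\item At fixed $j$, a transverse flux is distributed as a sum of $2j$ independent values $\pm\hbar/2$. Its mean is zero and its moment of order $2r$ is at most $C(\hbar^2j)^r$.
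\item The mean of $\nu$ is zero. The functions $\nu^r\zeta^{2j}$ are orthogonal for different $j$, and their squared norms are $r!\,(2j)!/(2j+r+1)!\le r!\,(2j+1)^{-r}\|\zeta^{2j}\|^2$. Hence $\langle|\nu|^{2r}\rangle\le C\hbar^r$.
\item Multiplication by $(\zeta/\zeta_0-1)^r$ takes the $r$-th finite difference of the coefficients in \eqref{coh}, up to exponentially small terms near $j=0$. The Gaussian has width $\hbar^{-1/2}$, so $\langle|\zeta-\zeta_0|^{2r}\rangle\le C\hbar^r$. The mean of $\zeta/\zeta_0$ is real, so $2-2\langle\zeta/\zeta_0\rangle=\langle|\zeta-\zeta_0|^2+|\nu|^2\rangle=O(\hbar)$.
\end{enumerate}
The states \eqref{coh} are therefore semiclassical, whether or not their labels are homogeneous.

\section{The Hamiltonian near a classical trajectory}\label{ham}

\subsection{Expansion in the fluctuations}

Let $\Delta_X$ and $\cN_X$ be the sums of $\Delta_l$ and $\cN_l$ over $l\in X$, and put $\|\phi\|_n=\|\Delta_X^{n/2}\phi\|$. For a word $w=(\alpha_1,\dots,\alpha_{|w|})$ we write $\delta^w=\delta_{\alpha_1}\cdots\delta_{\alpha_{|w|}}$. The monomial $\hbar^i\delta^w$ has \emph{degree} $2i+|w|$. The appendix shows that, for words on $X$ and smooth $\phi$,
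\be\label{nel}
\|\hbar^i\delta^w\phi\|_n\le C\|\phi\|_{n+2i+|w|},\qquad
\|\Lambda_X^{n/2}\phi\|\asymp\|(1+\Delta_X)^{n/2}\phi\|,
\ee
where $\asymp$ means that each side is at most $C$ times the other.

We say that a local operator $A$ has \emph{order} $s\ge0$ if for every $n$ there is an $n'\ge n+s$ such that
\be\label{order}
\|A\phi\|_n+\|A^\dagger\phi\|_n\le C\big(\|\phi\|_{n+s}+\|\phi\|_{n'}\big).
\ee
This is required for all $t\in[0,T]$ and every $X$ containing the links on which $A$ acts, with $C$ and $n'$ depending on $X$ only through its size. By the spectral theorem, the right side controls every $\|\phi\|_r$ with $n+s\le r\le n'$. Hence orders add in products, and order $s$ implies all lower orders. A monomial of degree $s$ has order $s$.

Consider a formal series $\sum_rA_r$, where $A_r$ is a combination of monomials of degree $r$ whose coefficients are bounded, continuous in $t$ and independent of $\hbar$. Write $A_{<q}=\sum_{r<q}A_r$. We say that $A$ is \emph{regular, with symbol $f$ and loss $M$}, if there is such a series for which:
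\begin{enumerate}
\item $\hbar^M(A-A_{<q})$ has order $q$ for every $q\ge0$;
\item setting $\hbar=0$ and letting the $\delta_\alpha$ commute gives the Taylor series of $f$ at $z(t)$.
\end{enumerate}
Apply \eqref{order} with $n=0$ to $A-A_{<q+2M}$, and \eqref{nel} to the monomials of degree between $q$ and $q+2M$. Since $\|\phi\|_r=\hbar^{r/2}\|\cN_X^{r/2}\phi\|$ and $\cN_X\ge1$, we get
\be\label{rem}
\|(A-A_{<q})\phi\|\le C\hbar^{q/2}\,\|\cN_X^{k/2}\phi\|\qquad\text{for all sufficiently large }k.
\ee

Polynomials in the $Z_\alpha$ are regular with no loss. Sums, adjoints and products of regular operators are regular, and losses add in products. This last fact follows from $AB-A_{<q}B_{<q}=(A-A_{<q})B+A_{<q}(B-B_{<q})$. In the same way, $\qb AB$ differs from $\qb{A_{<q+2}}{B_{<q+2}}$ by $\hbar^{-M_A-M_B-1}$ times an operator of order $q+2$. The bracket of two monomials is computed from the Leibniz rule and
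\be\label{dd}
\qb{\delta_\alpha}{\delta_\beta}=f^\sigma_{\alpha\beta}\,(z_\sigma+\delta_\sigma).
\ee
It lowers the total degree by at most two, and it becomes the Poisson bracket for commuting variables. So $\qb AB$ is regular, its loss is $M_A+M_B+1$, and its symbol is the Poisson bracket of the symbols.

It remains to include the volume. Let $F$ be a local Hermitian polynomial in the fluxes, with classical value $F_0=F(z(t))$. Let $g$ be a real, polynomially bounded Borel function, smooth near a fixed compact set that contains the values $F_0$. If $g_s$ is its Taylor polynomial of degree $s-1$ at $F_0$ and $s$ is large, then $|g(y)-g_s(y)|\le C|y-F_0|^s$ for \emph{all} real $y$. The remainder $\cR=g(F)-g_s(F)$ commutes with $\Lambda_X$. Hence
\be
\|\cR\phi\|_n\le C\|\Lambda_X^n\cR\phi\|=C\|\cR\Lambda_X^n\phi\|\le C\|(F-F_0)^s\Lambda_X^n\phi\|\le C\big(\|\phi\|_s+\|\phi\|_{n'}\big),
\ee
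because $F-F_0$ has order one and $\Lambda_X^n$ has order zero. Given $n$ and $q$, we take $s\ge n+q$. The terms of $g_s(F)$ of degree at least $q$ have order $q$, so $g(F)$ is regular with no loss.

By \eqref{adm}, this applies to $V_v$ and to the cutoff projectors, whose series is $1$. We conclude that \emph{$H_v$ is regular with loss $7$ in all three cases, and its symbol is the classical $H_v$}. Its series can be taken Hermitian. Already at this stage, \eqref{rem} with $q=2$ and \eqref{semi} give $\langle H_v\rangle=H_v(z)+O(\hbar)$ at $t=0$, which is the type of result obtained in \cite{AC,DL}.

\subsection{Growth of the fluctuations on one link}

Write $\cD A=\partial_tA+\qb AH$. Let $H'$ be the sum of the $H_v$ that act on the link $l$. They are all supported in the set $X$ of links within a fixed distance $r_0$ of $l$. In this subsection $\langle\cdot\rangle$ refers to an arbitrary smooth vector $\phi$.

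Fix $n$ and split $H'=H'_{<n+2}+\cR$. For $\alpha\in l$, the term of degree zero in $\partial_t\delta_\alpha+\qb{\delta_\alpha}{H'_{<n+2}}$ is $-\dot z_\alpha+\{z_\alpha,H\}$. It vanishes because $z(t)$ solves the classical equations. By the Leibniz rule, $\partial_t\Delta_l^k+\qb{\Delta_l^k}{H'_{<n+2}}$ then contains only monomials of degree $2k+r$, with $0\le r\le n$. For $k\ge n$, each of them contributes to $\langle\cD\cN_l^k\rangle$ at most
\be
C\hbar^{-k}\|\phi\|_k\|\phi\|_{k+r}\le C\big\langle\cN_X^k\big(1+(\hbar\cN_X)^r\big)\big\rangle\le C\langle\cN_X^k+\hbar^n\cN_X^{2k}\rangle .
\ee
By \eqref{rem}, for large $k$ the remainder contributes at most
\be
2\hbar^{-1}\|\cN_l^k\phi\|\,\|\cR\phi\|\le C\hbar^{n/2}\|\cN_X^k\phi\|\,\|\cN_X^{k/2}\phi\|,
\ee
which obeys the same bound. Since the $\cN_{l'}$ commute, we find that for every $n$ and all sufficiently large $k$
\be\label{fine}
|\langle\cD\cN_l^k\rangle|\le C\sum_{l'\in X}\big\langle\cN_{l'}^k+\hbar^n\cN_{l'}^{2k}\big\rangle .
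\ee

In cases (E) and (Lc) we also need an estimate that is linear in $\cN^k$, with a power of $\hbar$ independent of $k$. Split $\phi=\phi_1+\phi_2$, where $\phi_1$ is the spectral component with $\Delta_X\le1$. On that subspace $\|\cdot\|_{n'}\le\|\cdot\|_n$ for $n'\ge n$. As $\hbar^7H'$ has order zero,
\be
\|H'\phi_1\|_k+\|H'\Delta_l^k\phi_1\|\le C\hbar^{-7}\|\phi_1\|_k .
\ee
The diagonal element of $[\Delta_l^k,H']$ on $\phi_1$ is therefore at most $2\|\phi_1\|_k\|H'\phi_1\|_k\le C\hbar^{-7}\|\phi\|_k^2$. The mixed elements are at most $\|\phi_2\|_k\|H'\phi_1\|_k+\|\phi_2\|\,\|H'\Delta_l^k\phi_1\|$. They obey the same bound because $\|\phi_2\|\le\|\phi_2\|_k$.

For the diagonal element on $\phi_2$ we use the spin blocks. We have $\Delta_l^k=\Lambda_l^k+U$, where $U$ is a polynomial of degree at most $2k-1$ in the $Z_\alpha$ with bounded coefficients. The blocks of $U$ are bounded by $C\lambda^{k-1/2}$, and so is the change of $\Lambda_l^k$ between subspaces connected by $H'$. By \eqref{linear}, the blocks of $[\Delta_l^k,H']$ are then bounded by $C\hbar^{-7}\lambda^k$. Each subspace is connected to a bounded number of others, with comparable $\lambda$. Using \eqref{nel} and $\Delta_X>1$,
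\be
|\langle\phi_2,[\Delta_l^k,H']\phi_2\rangle|\le C\hbar^{-7}\|\Lambda_X^{k/2}\phi_2\|^2\le C\hbar^{-7}\|\phi_2\|_k^2 .
\ee
Finally, $\partial_t\Delta_l^k$ has degree $2k-1$, so its expectation value is at most $C\hbar^{-1/2}\|\phi\|_k^2$. Altogether,
\be\label{crude}
|\langle\cD\cN_l^k\rangle|\le C\hbar^{-8}\sum_{l'\in X}\langle\cN_{l'}^k\rangle\qquad\text{in cases (E) and (Lc)}.
\ee

\section{Expectation values on evolved coherent states}\label{evol}

Let $z(t)$ be admissible and $\psi_0$ semiclassical. In case (L) we assume $N\le\hbar^{-d}$ for some fixed $d$. We fix the desired order $q\ge2$ and put
\be
n_0=\max(32,4d),\qquad n=n_0+q+16,\qquad \eta=\hbar^{n-n_0}=\hbar^{q+16},
\ee
with $d=0$ in the other two cases. We then take $k\ge\max(q,4)$ large enough for \eqref{fine} and for the applications of \eqref{rem} below.

\subsection{Propagation of the fluctuations}

Choose a reference link and let $|l|$ be the lattice distance from it. Define
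\be
S(t)=\sum_l\omega_l(t)\,\cN_l^k,\qquad \omega_l(t)=(1+|l|)^{-4}\,e^{-\max(0,\,|l|-u(T-t))},\qquad u=C_1\hbar^{-8}.
\ee
In case (L) the exponential is omitted. The weights satisfy $\sum_l\omega_l\le C$ and $\omega_l\ge e^{-5|l|}$. The ratio of two weights at distance at most $r_0$ is bounded independently of $u$.

We estimate $\cD S=\sum_l(\dot\omega_l\,\cN_l^k+\omega_l\,\cD\cN_l^k)$, in which $\dot\omega_l\le0$. In cases (E) and (Lc) we use \eqref{crude} for the links with $|l|>u(T-t)+r_0$. Every link $l'$ that appears on its right side has $\dot\omega_{l'}=-u\,\omega_{l'}$. For $C_1$ large enough, these negative terms outweigh the whole contribution.

For the remaining links, and for all links in case (L), we use \eqref{fine}. Every link $l'$ that now appears has $\omega_{l'}\ge\hbar^{n_0}/C$, because $|l'|\le uT+2r_0$ or $|l'|\le N$. The sum of $\hbar^n\omega_{l'}\cN_{l'}^{2k}$ over these links is thus at most $C\eta\sum_{l'}\omega_{l'}^2\cN_{l'}^{2k}\le C\eta S^2$. As quadratic forms, we obtain
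\be\label{key}
-C\hbar^{-8}\,S(1+\eta S)\le\cD S\le C\,S(1+\eta S).
\ee

To use this we must attend to domains, since $\psi_t$ need not stay smooth. The operator $S$ is elliptic of order $2k$, so it is self-adjoint on the Sobolev space $\mathcal W$ of that order. Each term of $H$ contains at most five volume operators, so $H$ maps $\mathcal W$ continuously into $L^2$. Hence $\mathcal W$ lies in the domain of the closure of $H$, where \emph{all self-adjoint extensions agree}. By continuity, \eqref{key} holds on $\mathcal W$ for the form
\be
\mathfrak s(\chi,\phi)=\langle\chi,\dot S\phi\rangle+\frac1{i\hbar}\big(\langle S\chi,H\phi\rangle-\langle H\chi,S\phi\rangle\big).
\ee
If $Y(t)$ is a continuous, piecewise $C^1$ family of bounded Hermitian operators with range in $\mathcal W$, the Schr\"odinger equation gives
\be\label{ehr}
\frac{d}{dt}\langle\psi_t,Y\psi_t\rangle=\langle\psi_t,\dot Y\psi_t\rangle+\frac2\hbar\operatorname{Im}\langle HY\psi_t,\psi_t\rangle .
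\ee

We first take $Y=R=(1+\eta S)^{-1}$, for which $\dot R=-\eta R\dot SR$, and we set $\phi_t=R\psi_t$. Substituting $\psi_t=(1+\eta S)\phi_t$, the right side of \eqref{ehr} becomes $-\eta\,\mathfrak s(\phi_t,\phi_t)$. The quantity
\be
G(t)=\langle\psi_t,SR\,\psi_t\rangle=\eta^{-1}\big(1-\langle\psi_t,R\psi_t\rangle\big)=\langle\phi_t,S(1+\eta S)\phi_t\rangle
\ee
therefore satisfies $\dot G=\mathfrak s(\phi_t,\phi_t)\le CG$. By \eqref{semi}, $G(0)\le\langle\psi_0,S\psi_0\rangle\le C$. So $G(t)\le C$ on $[0,T]$, and consequently
\be\label{dress}
\|\psi_t-\phi_t\|^2=\eta^2\|S\phi_t\|^2\le C\eta,\qquad \langle\phi_t,\cN_l^k\phi_t\rangle\le Ce^{5|l|}.
\ee
The evolved state is thus very close to a vector whose fluctuations near the reference link have the initial size $\sqrt\hbar$.

\subsection{Evolution of the moments}

Let $B$ be a Hermitian polynomial in the $\delta_\alpha$ of degree less than $q$. We apply \eqref{ehr} to $Y=RBR$, and we put $\chi=RB\phi_t$. Using $\psi_t=(1+\eta S)\phi_t$ and $\chi=B\phi_t-\eta S\chi$, we have
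\be
\langle H\chi,\psi_t\rangle=\langle B\phi_t,H\phi_t\rangle-\eta\big(\langle S\chi,H\phi_t\rangle-\langle H\chi,S\phi_t\rangle\big).
\ee
It follows that
\be\label{mom}
\frac d{dt}\langle\phi_t,B\phi_t\rangle=\langle\phi_t,\cD B\,\phi_t\rangle-2\eta\re\mathfrak s(\chi,\phi_t).
\ee
Note that $\langle\chi,S(1+\eta S)\chi\rangle=\langle B\phi_t,SR\,B\phi_t\rangle\le\eta^{-1}\|B\phi_t\|^2$. By the polarized form of \eqref{key}, the last term of \eqref{mom} is then at most
\be\label{err}
C\hbar^{-8}\eta^{1/2}\,G^{1/2}\,\|B\phi_t\|\le C\hbar^{q/2}\|B\phi_t\| .
\ee
We apply this to the Hermitian and anti-Hermitian parts of each word $\delta^w$ with $|w|<q$. The operator $\cD\delta^w$ is regular, so by \eqref{rem} it can be replaced by $(\cD\delta^w)_{<q}$.

This suggests the truncated moment equations
\be\label{hier}
\dot\mu_w=(\cD\delta^w)_{<q}[\mu],\qquad \mu_w(0)=\langle\psi_0,\delta^w\psi_0\rangle,\qquad |w|<q,
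\ee
where $[\mu]$ means that each word $\delta^{w'}$ is replaced by $\mu_{w'}$. They form a finite linear system, whose coefficients are computed by the rules of section \ref{ham}. Each equation has a bounded number of bounded coefficients.

Let $\rho(w)$ be the largest distance of a letter of $w$ from the reference link, with $\rho=0$ for the empty word. The equation for $\mu_w$ involves only words with $\rho(w')\le\rho(w)+r_0$. By \eqref{rem}, \eqref{dress} and \eqref{err}, the numbers $\langle\phi_t,\delta^w\phi_t\rangle$ solve the same equations up to errors $C\hbar^{q/2}e^{3\rho(w)}$. By \eqref{dress}, their initial values differ from $\mu_w(0)$ by at most $C\eta^{1/2}e^{3\rho(w)}$. Therefore
\be
\mathcal E(t)=\max_w e^{-3\rho(w)}\big|\langle\phi_t,\delta^w\phi_t\rangle-\mu_w(t)\big|
\quad\text{satisfies}\quad
\mathcal E(t)\le C\hbar^{q/2}+C\int_0^t\mathcal E(t')\,dt',
\ee
and Gronwall's lemma gives $\mathcal E(t)\le C\hbar^{q/2}$.

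Now let $A$ be a regular operator near the reference link, with $\|A\|\le C$. By \eqref{dress} we may replace $\psi_t$ by $\phi_t$ in its expectation value. By \eqref{rem} we may then replace $A$ by $A_{<q}$, and by the bound on $\mathcal E$ we may replace the moments by $\mu_w(t)$. Each step costs at most $C\hbar^{q/2}$. The reference link was arbitrary, and $\mu$ does not depend on it.

Two special cases deserve mention. For $q=2$, the system \eqref{hier} is the linearization of the classical equations, with initial data of order $\hbar$ by \eqref{semi}, so $\mu_\alpha(t)=O(\hbar)$. Also, if $f$ is the symbol of $A$, the series of $(A-f(z(t)))^{2r}$ starts at degree $2r$, so its truncation with $q=2r$ vanishes. We have proved the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $z(t)$, $0\le t\le T$, be an admissible classical solution and $\psi_0$ a semiclassical state at $z(0)$. In cases (E) and (Lc), let $N$ be arbitrary. In case (L), let $N\le\hbar^{-d}$ for some fixed $d$, and take any self-adjoint extension. Let $A$ be a Hermitian regular operator with symbol $f$ and $\|A\|\le C$, acting on links within a fixed distance of each other. Then for all $t\in[0,T]$, $q\ge2$ and $r\ge1$,}
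\be\label{main}
\big|\langle\psi_t,A\psi_t\rangle-A_{<q}[\mu(t)]\big|\le C\hbar^{q/2},
\ee
\emph{where $\mu$ solves \eqref{hier}, and in particular}
\be\label{main2}
\big|\langle\psi_t,A\psi_t\rangle-f(z(t))\big|\le C\hbar,\qquad
\big\langle\psi_t,\big(A-f(z(t))\big)^{2r}\psi_t\big\rangle\le C\hbar^r .
\ee
\emph{The constants do not depend on $\hbar$, on $N$, on the position of $A$ or on the extension.}
\medskip

The observables covered include Wilson loops, bounded smooth functions of fluxes and volumes, and symmetrized products of these. Averages over the lattice obey the same bounds.

\subsection{The Bianchi I universe}\label{cosmo}

Let $\psi_0$ be the state \eqref{coh} with Bianchi I labels, and let $(\theta_a(t),p_a(t))$ be the solution of the effective dynamics \eqref{eff}. For any $V_{\max}$ above the classical values of the volume, the theorem gives
\be
\big\langle\min(V_v,V_{\max})\big\rangle_t=\sqrt{p_1(t)\,p_2(t)\,p_3(t)}+O(1/\bar j).
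\ee
Hence \emph{the bounce of the effective dynamics takes place in the unitary evolution of the full lattice theory}. We add three consequences.

First, the gauge fixing of QRLG is dynamically stable. The transverse flux $F=\sum_{i\ne a}(P^i_l)^2=\hbar^2(j_l(j_l+1)-m_l^2)$ has degree two, so \eqref{main} gives $\langle\min(F,1)^r\rangle_t\le C\hbar^r$. By \eqref{main2}, $\hbar m_l\ge p_a/2$ except with probability $O(\hbar^r)$, and in that range $F\ge\hbar p_a(j_l-m_l)$. Markov's inequality then yields, for every $r$ and $y\ge1$,
\be
{\rm Prob}_t\,(j_l-m_l>y)\le C\,(y^{-r}+\hbar^r).
\ee
The same holds at the other end of the link. The magnetic numbers therefore stay within a distance of order one from their maximum, although their range is of order $\bar j$.

Second, the theorem holds in the reduced model \eqref{red}. Its proof used only that the basic operators form a Lie algebra, that the $\Delta_l$ are elliptic, and that the fluxes preserve a block decomposition in which holonomies make bounded steps. In the reduced model the basic operators are $\cos(\theta_l/2)$, $\sin(\theta_l/2)$ and $p_l$, and the blocks are labelled by the $m_l$. The state \eqref{coh} is semiclassical there by items 1 and 4 of section \ref{states}. Translation invariance preserves the homogeneous data, and the computation leading to \eqref{eff} is unchanged. Both theories thus follow the same trajectory. For Wilson loops and bounded smooth functions of the volumes,
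\be
\big|\langle A\rangle_t^{\rm LQG}-\langle A\rangle_t^{\rm QRLG}\big|\le C/\bar j .
\ee

Third, on a fixed lattice the Gauss constraint can be imposed exactly. Let $j_a$ be the spin closest to $p_a(0)/\hbar$. The component of $\psi_0$ in which every link of direction $a$ has spin $j_a$ has squared norm at least $(\hbar^{1/2}/C)^{3N^3}$. In this component, once normalized, a gauge transformation $(g_v)$ has the expectation value $\prod_{v,a}|\zeta_a(g_v)|^{4j_a}$, where $\zeta_a=x^0+ix^a$. This is nonnegative, and each factor is bounded below when $g_v$ is within $\hbar^{1/2}$ of the identity. Gauge transformations preserve the spins, so averaging over them gives
\be
\|\mathbb P\psi_0\|^2\ge(\hbar^3/C)^{N^3}.
\ee
Suppose that $A$ and the chosen extension commute with $\mathbb P$. By \eqref{main2}, the moment of order $2r$ of $A-f(z(t))$ in the evolved state $\mathbb P\psi_t/\|\mathbb P\psi_0\|$ is at most a constant times $\hbar^{r-3N^3}$. Taking $r$ large and using H\"older's inequality, the expectation value of $A$ in this gauge-invariant state is $f(z(t))+O(\hbar^{1/2-\epsilon})$ for every $\epsilon>0$. Here the constant does depend on $N$.

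\section{Conclusions}\label{concl}

The agreement between QRLG and LQC found in \cite{AC} concerned the expectation value of the Hamiltonian at one instant. We have shown that it extends to the time evolution, with an error of order $1/\bar j$, and that it survives when the reduced Hamiltonian is replaced by the full $SU(2)$ one. For Thiemann's Lorentzian Hamiltonian the trajectory is the one generated by \eqref{eff}, which in the isotropic case is that of \cite{DL}. This proves the effective dynamics conjecture of \cite{DLP,KL} for these Hamiltonians and for bounded local observables. The result also covers anisotropic and inhomogeneous data, every order in $\hbar$, and lattices whose size is not tied to the spin in cases (E) and (Lc). For inhomogeneous data the state follows the full lattice equations, which need not keep the triad diagonal.

The conjecture of \cite{DLP} is phrased for arbitrary polynomials in the fluxes, whereas we cap the fluxes at an arbitrary level above their classical values. Our estimates control the probability of very large fluxes, but not the contribution of such rare events to unbounded moments. Two further questions remain open. One is whether the restriction $N\le\hbar^{-d}$ can be removed in case (L) for a suitable extension. The other is whether the estimate for exactly gauge-invariant states can be made uniform in $N$.

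Finally, the constants grow with the time interval, which is measured in units set by the size of a link. The theorem therefore does not give a continuum limit at fixed $\hbar$. Nor does it give the improved dynamics of LQC: the trajectory it singles out is that of the $\mu_0$ scheme, as anticipated in \cite{DLP}. What it establishes is that, in the regime considered here, this trajectory is a prediction of the graph-preserving quantum theory and no longer an additional assumption.

\appendix
\section{Reordering estimates}

We prove \eqref{nel} by an argument that goes back to Nelson \cite{Nelson}. Add one letter equal to $\hbar^{1/2}$ for each link of $X$, so that $\Delta_X$ is the sum of the squares of all the letters. By \eqref{dd}, the commutator of two letters is $\hbar^{1/2}$ times a bounded combination of letters.

Let $a_n^2=\sum_{|w|=n}\|\delta^w\phi\|^2$ in this enlarged alphabet. The operators $\sum_w(\delta^w)^\dagger\delta^w$ and $\Delta_X^n$ differ only in the order of their factors. Their difference is thus $\hbar^{1/2}$ times a bounded combination of words of length $2n-1$, and
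\be
\big|a_n^2-\|\phi\|_n^2\big|\le C\hbar^{1/2}a_n\,a_{n-1}.
\ee
Since $\hbar^{1/2}a_{n-1}\le a_n$, we get $\|\phi\|_n\le Ca_n$. Conversely, by induction, $\hbar^{1/2}a_{n-1}\le C\hbar^{1/2}\|\phi\|_{n-1}\le C\|\phi\|_n$, which gives $a_n\le C\|\phi\|_n$. Hence $a_n\asymp\|\phi\|_n$, and the first relation in \eqref{nel} follows.

The same argument with the letters $1$ and $Z_\alpha$ gives $\|\Lambda_X^{n/2}\phi\|\asymp\sum_{|w|\le n}\|Z^w\phi\|$. The $Z_\alpha$ and the $\delta_\alpha$ differ by bounded constants, so this is also comparable to $\sum_{r\le n}\|\phi\|_r$. That is the second relation in \eqref{nel}.

Lastly, Hurwitz's identity \cite{Hur} expresses $y_1^{2n}+\dots+y_n^{2n}-n\,y_1^2\cdots y_n^2$ as a sum of squares of real forms of degree $n$. Summing over all choices of the $y_i$ among a finite set of variables shows that $C\sum_\alpha y_\alpha^{2n}-(\sum_\alpha y_\alpha^2)^n$ is such a sum as well. We substitute the letters for the variables, write each square as a nonnegative operator $U^\dagger U$, and reorder as above. This gives
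\be\label{hur}
\|\phi\|_n^2\le C\sum_\alpha\langle\phi,\delta_\alpha^{2n}\phi\rangle+C\hbar^{1/2}\|\phi\|_n\|\phi\|_{n-1}.
\ee
If every letter has moments $O(\hbar^n)$ of order $2n$, induction yields $\|\phi\|_n\le C\hbar^{n/2}$, as used in section \ref{states}.

\end{document}
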